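\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\N}{{\cal N}}
\newcommand{\Zt}{{\mathbb Z}_2}
\newcommand{\ZZ}{{\cal Z}}
\newcommand{\HH}{{\cal H}}
\newcommand{\lab}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title{Statistical transmutations of $\N$-extended supersymmetric quantum mechanics:
classification, partition functions and isospectral parastatistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A statistical transmutation assigns a $\Zt^n$-graded (para)statistics to the supercharges of a
supersymmetric quantum mechanics. Balbino, de Freitas, Rana and Toppan listed $2,6,10,14$
transmutations for $\N=1,2,4,8$. We prove that the complete numbers are $2,6,11,16$. We extend the
counting to every $\N$, obtaining $20,100,72,32$ for $\N=3,5,6,7$ and the growth law
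$2^{\N^2/8+O(\N\log\N)}$.\\
For any $\N$ and any transmutation, a product formula gives the degeneracies of the $m$-particle
de Alfaro-Fubini-Furlan oscillator at all levels $L\leq m$. We evaluate it in closed form for the
$35$ transmutations with $\N=1,2,4,8$, which include the $D(2,1;\alpha)$ and $F(4)$ oscillators.
Earlier computations covered two particles at $\N=2$.\\
This decides which of the $35$ transmutations are detected by the energy spectrum. Exactly four
families are isospectral for every particle number. At $\N=4,8$ they contain paraparticles whose
spectrum is that of ordinary bosons and fermions. All other pairs are separated by four particles
within four excited levels, and at $\N=8$ three particles do not suffice. One two-particle exchange
observable resolves the isospectral families.
\end{abstract}

\section{Introduction}

The central result of this paper is the classification of the statistical transmutations of the
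$\N$-extended one-dimensional Supersymmetric Quantum Mechanics together with, for $\N=1,2,4,8$, the
list of those which can be told apart by their energy spectra.

The transmutations were introduced by Balbino, de Freitas, Rana and Toppan \cite{nbits}. In a minimal
representation the supercharges are $\Zt^n$-graded matrices. Each graded Lie bracket compatible with
this grading makes them (para)bosons or (para)fermions and defines its own multiparticle theory. For
the number $s_\N$ of inequivalent choices we find
\begin{equation}\label{sN}
\begin{array}{|c|cccccccc|}\hline
\N&1&2&3&4&5&6&7&8\\ \hline
s_\N&2&6&20&11&100&72&32&16\\ \hline
\textrm{listed in \cite{nbits}}&2&6&-&10&-&-&-&14\\ \hline
\end{array}
\end{equation}
and, for large $\N$, $\log_2s_\N=\N^2/8+O(\N\log\N)$. The difference at $\N=4,8$ has a simple origin.
In \cite{nbits} a transmutation is identified by the types of particles assigned to the supercharges
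and to the empty graded sectors. Three of the cases so obtained consist of two inequivalent
transmutations each. We show that the two have different energy spectra.

The second question is detectability. Let $d_m(L)$ be the degeneracy of the $L$-th excited level in
the $m$-particle sector of the de Alfaro-Fubini-Furlan (DFF) oscillator \cite{dff}. For every $\N$ we
prove that $d_m(L)$ is, when $L\leq m$, a coefficient of a product $\ZZ(q)$ which is read from a
graph with $\N$ vertices. For $\N=1,2,4,8$ all these products are given in tables
(\ref{T2})--(\ref{T8}). They lead to the following conclusions.
\begin{itemize}
\item[{\it i})] At each of these values of $\N$ exactly one family of inequivalent transmutations has
the same $d_m(L)$ for all $m$ and $L$. The families have $2,3,2,3$ members respectively.
\item[{\it ii})] Any other two transmutations differ in $d_4(L)$ for some $L\leq4$. Two of the $\N=8$
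transmutations have identical spectra for $m\leq3$, so that the number four is optimal.
\item[{\it iii})] The isospectral families are resolved by an exchange observable. Hence all
$2,6,11,16$ transmutations are physically inequivalent.
\end{itemize}

We now place these results in their context. Color Lie (super)algebras are due to Rittenberg-Wyler
\cite{rw} and Scheunert \cite{sch}. After Bruce and Duplij \cite{brdu} constructed a $\Zt^2$-graded
quantum mechanics, Toppan \cite{top1,top2} used Majid's braided tensor product \cite{maj} to show that
its paraparticles are detected by exchange observables. The observable in {\it iii}) follows his idea.
A signature in the energy spectrum was found in \cite{nbits} for $\N=2$, $m=2$, $L=2$, and the cases
$\N=4,8$ were left open there. Toppan \cite{transm} then obtained $d_2(L)$ at $\N=2$ for all $L>0$,
with the three outcomes $2L$, $2$ and $L+1$. We know of no computation beyond $\N=2$, $m=2$; recent
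accounts of the subject are \cite{rev,ged,look}. Our results are new even at $\N=2$, where three
particles separate two statistics which two particles do not. For a different kind of parastatistics,
coincident partition functions were noticed by Wang and Hazzard \cite{waha}.

On the technical side, graphs and mod $2$ quadratic invariants are standard tools for the Lie
algebras generated by Pauli strings, see \cite{pauli,cuy}. We adapt them to a setting with fermionic
generators, in which the energy level has to be followed as well.

The paper is organized as follows. Section {\bf 2} fixes the setting and Section {\bf 3} counts the
transmutations. The product formula is proved in Section {\bf 4} and evaluated in Section {\bf 5}.
Detectability is settled in Section {\bf 6}. The remaining open points are stated in the Conclusions.
Appendix {\bf A} contains the counting for $\N=3,5,6,7$. Appendix {\bf B} derives partition functions
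which are valid for all $m$ and $L$.

\section{Revisiting the graded supercharges and their oscillators}

Let $G=\Zt^n$, with standard basis $e_1,\ldots,e_n$, and let $u_g$ ($g\in G$) be a basis of
${\mathbb R}^{2^n}$. The supercharges are built from $\N$ real symmetric matrices such that
\begin{equation}\label{gamma}
\{\gamma_x,\gamma_y\}=2\delta_{xy},\qquad \gamma_xu_g=\pm u_{g+x},\qquad x,y\in O .
\end{equation}
They are labeled by their gradings, which form a generating set $O\subset G$. The gradings are
necessarily distinct, since a real diagonal matrix cannot have square $-1$.

The linear relations among the elements of $O$ form a code $C\subset\Zt^\N$. The codes which occur are
exactly the doubly even ones, namely those whose words have weights divisible by $4$ \cite{codes}. In
particular there is a linear map $\pi:G\to\Zt$ equal to $1$ on $O$. We set $E=\ker\pi$. In a minimal
representation \cite{pato,nbits} one has $n=4k+\lceil\log_2j\rceil+1$ for $\N=8k+j$, $1\leq j\leq8$.
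For $\N=1,2,4,8$ this gives $\N=2^{n-1}$, so that $O=\pi^{-1}(1)$.

\lab{Definition I}: a {\it statistical transmutation} is a symmetric bilinear form
$\langle\,,\rangle:G\times G\to\Zt$. For operators $X,X'$ of gradings $g,h$ it defines the bracket
$(X,X')=XX'-(-1)^{\langle g,h\rangle}X'X$.

\lab{Definition II}: two transmutations are {\it equivalent} if they are related by the group $\Gamma$
of the automorphisms of $G$ which preserve $O$. These are the relabelings of the graded sectors which
map supercharges to supercharges and empty sectors to empty sectors.

\medskip
The function $\delta(g)=\langle g,g\rangle$ is linear. We call $g$ {\it bosonic} if $\delta(g)=0$ and
{\it fermionic} if $\delta(g)=1$, omitting the prefix ``para''. The rank of the form is denoted by $r$
and its radical by $R$. Ordinary bosons and fermions correspond to $r\leq1$.

\subsection{The DFF oscillator and its multiparticle sectors}

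Set $Ku_g=(-1)^{\pi(g)}u_g$. For a coordinate $\xi>0$ and a coupling $\lambda>-\frac12$, the
Hamiltonian and the creation operators are
\begin{equation}
H=\frac12\Big(-\partial_\xi^2+\xi^2+\frac{\lambda^2-\lambda K}{\xi^2}\Big),\qquad
A_x=\frac{\gamma_x}{\sqrt2}\Big(K(\xi-\partial_\xi)+\frac\lambda\xi\Big).
\end{equation}
For $\N=1,2,4$ these are the $osp(1|2)$, $sl(2|1)$ and $D(2,1;\alpha)$ oscillators of \cite{nbits}.
For every $\N$,
\begin{equation}\label{alg}
[H,A_x]=A_x,\qquad \{A_x,A_y\}=2\delta_{xy}Z,\qquad [Z,A_x]=0,
\end{equation}
where the second relation defines $Z$.

Let $f_0=\xi^\lambda e^{-\xi^2/2}$ and
$\sqrt2f_{L+1}=\big((-1)^L(\xi-\partial_\xi)+\lambda/\xi\big)f_L$. Then $f_L$ is $f_0$ times a
polynomial of degree $L$. Let $\Lambda$ be the set of pairs $(L,g)$ such that $g$ is a sum of $L$
elements of $O$, with repetitions allowed. The Fock space $V$ created from the vacuum
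$|0\rangle=f_0u_0$ has the basis $|L,g\rangle=f_Lu_g$, $(L,g)\in\Lambda$. The energies are
$\frac12+\lambda+L$, and
\begin{equation}\label{action}
A_x|L,g\rangle=(\gamma_x)_{g+x,g}\,|L+1,g+x\rangle .
\end{equation}
For $\N=1,2,4,8$ each level $L\geq1$ has $\N$ states, with $g\in O$ for odd $L$ and $g\in E$ for even
$L$.

An operator $X$ of grading $g$ acts on $V^{\otimes m}$ through the braided coproduct
\begin{equation}
\Delta(X)\,v_1\otimes\cdots\otimes v_m=\sum_{k=1}^m(-1)^{\langle g,[v_1]+\cdots+[v_{k-1}]\rangle}\,
v_1\otimes\cdots\otimes Xv_k\otimes\cdots\otimes v_m ,
\end{equation}
where $[v_j]$ is the grading of $v_j$. The map $\Delta$ preserves the graded brackets. As in
\cite{nbits,transm}, the $m$-particle space $\HH_m$ is spanned by the products of the $\Delta(A_x)$
applied to $|0\rangle^{\otimes m}$. The dimension of its level $L$ is $d_m(L)$.

\lab{Remark}: the numbers $d_m(L)$ depend only on $G$, $O$ and the form. To see this, take any real
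operators which obey (\ref{alg}) and map each $|L,g\rangle$ to a nonzero multiple of
$|L+1,g+x\rangle$. Setting $Z=1$ gives a real Clifford module with one-dimensional graded sectors,
from which $V$ is recovered by restoring the levels. The zero-graded Clifford monomials act on the
vacuum by a character with values $\pm1$. By a count of dimensions, the module is induced from this
character. The ratio of two such characters is a character of $C$. It extends to $\Zt^\N$ and is
therefore removed by sign changes $A_x\to\pm A_x$.

It follows that equivalent transmutations have equal degeneracies. It also follows that our $\N=8$
results hold for the $F(4)$ oscillator of \cite{f4}, with the Fock space built on any of its seven
homogeneous vacua. Indeed its creation operators are real and $\Zt^4$-graded, and each of its $16$
components carries a single tower generated by $Z$.

\section{The statistical transmutations for every $\N$}

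\subsection{The $\N=1,2,4,8$ statistical transmutations}

Since $O=\pi^{-1}(1)$, we have to classify the pairs formed by a symmetric form and a nonzero linear
map $\pi$, up to a change of basis of $G$. A symmetric form of rank $r$ over $\Zt$ is equivalent
\cite{albert} to exactly one of
\begin{equation}
\langle g,h\rangle_{alt}=\sum_{j=1}^{r/2}(g_{2j-1}h_{2j}+g_{2j}h_{2j-1})\quad(r\textrm{ even}),\qquad
\langle g,h\rangle_{diag}=\sum_{j=1}^rg_jh_j\quad(r\geq1).
\end{equation}

\lab{Proposition I}: for $n\leq4$ each pair is equivalent to exactly one entry of the table
\begin{equation}\label{classes}
\begin{array}{|c|c|c|c|c|}\hline
\textrm{name}&\textrm{form}&\textrm{rank}&\pi(g)&\textrm{supercharges}\\ \hline
B_r'&alt&0\leq r<n&g_n&\textrm{all bosonic}\\
B_r&alt&2\leq r\leq n&g_1&\textrm{all bosonic}\\ \hline
M_r'&diag&1\leq r<n&g_n&\textrm{half bosonic}\\
M_{r,1}&diag&2\leq r\leq n&g_1&\textrm{half bosonic}\\
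M_{r,2}&diag&3\leq r\leq n&g_1+g_2&\textrm{half bosonic}\\ \hline
F_r&diag&1\leq r\leq n&g_1+\cdots+g_r&\textrm{all fermionic}\\ \hline
\end{array}
\end{equation}

\lab{Proof}. Suppose first that $\pi$ does not vanish on $R$. Then $R$ has a complement inside $E$.
Choose $e_1,\ldots,e_r$ in this complement so that the form is canonical. Choose a basis of $R$ in
which only the last vector has $\pi=1$. We obtain $B_r'$ or $M_r'$.

Otherwise $\pi=\langle v,\cdot\,\rangle$ for a unique nonzero $v\in G/R$. In the alternating case
every nonzero vector belongs to a symplectic basis, so that we can take $v=e_2$. This is $B_r$.

In the diagonal case $\delta=\langle w,\cdot\,\rangle$ with $w=e_1+\cdots+e_r$. If $v=w$ we obtain
$F_r$. If $v\neq w$, a permutation of the coordinates gives $v=e_1+\cdots+e_k$ with $k<r$. The value
$k=3$ occurs only for $r=4$. In that case $g\mapsto g+\delta(g)w$ is an isometry, and it maps $v$ to
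$e_4$. We are left with $k=1,2$, that is with $M_{r,1}$ and $M_{r,2}$.

The entries are distinguished by the following invariants: the rank, whether $\delta$ equals $0$,
$\pi$ or neither, whether $\pi$ vanishes on $R$ and, when it does, the value of
$\langle v,v\rangle$. \hfill$\square$

\medskip
Adding the contributions of the six rows we get
\begin{equation}
s_1=2,\qquad s_2=6,\qquad s_4=2+1+2+2+1+3=11,\qquad s_8=2+2+3+3+2+4=16 .
\end{equation}

\lab{Comment}: $M_{r,1}$ and $M_{r,2}$ have the same numbers of particles of each type and are counted
once in \cite{nbits}. At $\N=4$ both have two parabosonic and two parafermionic supercharges. The
parafermions have gradings $100,111$ in $M_{3,1}$ and $100,010$ in $M_{3,2}$. Their mutual bracket is
thus an anticommutator in the first case and a commutator in the second.

\subsection{The remaining values of $\N$}

For $\sigma\in\Gamma$ let $\nu(\sigma)$ be the dimension of the space of $\sigma$-invariant symmetric
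forms. Burnside's lemma gives, for any grading (\ref{gamma}),
\begin{equation}\label{burn}
s_\N=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}2^{\nu(\sigma)} .
\end{equation}
For $\N\leq8$ the minimal grading is unique, and the sums computed in Appendix {\bf A} complete table
(\ref{sN}). For larger $\N$ there can be several minimal gradings, to each of which (\ref{burn})
applies. Since $\Gamma$ acts faithfully on $O$,
\begin{equation}
2^{n(n+1)/2}/\N!\ \leq\ s_\N\ \leq\ 2^{n(n+1)/2}.
\end{equation}
A minimal grading has $n=\N/2+O(1)$. Therefore $\log_2s_\N=\N^2/8+O(\N\log\N)$.

\section{The multiparticle degeneracies for every $\N$}

We associate with a transmutation a graph whose vertices are the elements of $O$. Two distinct
vertices are joined if $\langle x,y\rangle=0$, and each fermionic vertex carries a loop. The adjacency
matrix is, mod $2$,
\begin{equation}
\kappa(x,y)=\langle x,y\rangle+1\quad(x\neq y),\qquad \kappa(x,x)=\delta(x).
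\end{equation}
The words ``edge'' and ``neighbor'' will always refer to distinct vertices. For $S\subset O$ we set
$[S]=\sum_{y\in S}y$ and $\kappa(S,x)=\sum_{y\in S}\kappa(y,x)$.

Let $W=A_{x_L}\cdots A_{x_1}$ be a word and let $S$ be the set of the letters which occur in it an odd
number of times. From (\ref{alg}),
\begin{equation}\label{bracket}
(A_x,W)=\big(1-(-1)^{\kappa(S,x)}\big)A_xW .
\end{equation}

\lab{Definition III}: the {\it roots} are the pairs $(L,S)$ which are obtained from the pairs
$(1,\{x\})$ by the moves
\begin{equation}\label{move}
(L,S)\ \to\ (L+1,S\,\triangle\,\{x\}),\qquad\textrm{allowed when }\kappa(S,x)=1 .
\end{equation}
Here $\triangle$ is the symmetric difference. An excited state $(L,g)\in\Lambda$ is {\it filled} if
$g=[S]$ for some root $(L,S)$. Otherwise it is a {\it gap}.

\medskip
We introduce the product
\begin{equation}\label{Z}
\ZZ(q)=\sum_{L\geq0}d(L)q^L=
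\prod_{\substack{(L,g)\ {\rm filled}\\ \delta(g)=0}}\frac1{1-q^L}
\prod_{\substack{(L,g)\ {\rm filled}\\ \delta(g)=1}}(1+q^L).
\end{equation}

\lab{Proposition II}: for every $\N$ and every transmutation,
\begin{equation}\label{stable}
d_m(L)\leq d_{m+1}(L)\leq d(L),\qquad\textrm{and}\qquad d_m(L)=d(L)\quad\textrm{for }L\leq m .
\end{equation}
If there are no gaps, $\HH_m$ is the whole graded-symmetric power of $V$ for every $m$.

\lab{Proof}. Let $\mathfrak g$ be the graded Lie (super)algebra generated by the $A_x$. By the Jacobi
identity it is spanned by the nested brackets $(A_{x_L},(\ldots,(A_{x_2},A_{x_1})\ldots))$. By
(\ref{bracket}) such a bracket is a nonzero multiple of the corresponding word if all its moves are
allowed, and vanishes otherwise. By (\ref{action}), $\mathfrak g|0\rangle$ is then spanned by the
filled states.

For each filled state $\mu$ choose a homogeneous $X_\mu\in\mathfrak g$ with
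$X_\mu|0\rangle=|\mu\rangle$. Complete the $X_\mu$ to a homogeneous basis of $\mathfrak g$ by elements
which annihilate $|0\rangle$. The coproducts of the latter annihilate $|0\rangle^{\otimes m}$. The
enveloping algebra is spanned by the ordered monomials in the basis in which no fermionic element is
repeated (the Poincar\'e-Birkhoff-Witt theorem, see \cite{sch}). Placing the annihilating elements on
the right, we find that $\HH_m$ is spanned by the vectors
\begin{equation}\label{pbw}
\Delta(X_{\mu_1})\cdots\Delta(X_{\mu_p})|0\rangle^{\otimes m},\qquad \mu_1\leq\cdots\leq\mu_p ,
\end{equation}
with no fermionic $\mu_j$ repeated. There are $d(L)$ of them at level $L$, so that $d_m(L)\leq d(L)$.

The vector (\ref{pbw}) has no component with more than $p$ excited particles. If $p\leq m$, its
component with exactly the first $p$ particles excited is
\begin{equation}\label{top}
\sum_{\sigma\in S_p}\pm|\mu_{\sigma(1)}\rangle\otimes\cdots\otimes|\mu_{\sigma(p)}\rangle
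\otimes|0\rangle^{\otimes(m-p)},
\end{equation}
with the signs of the braiding. This is nonzero, because only bosonic factors are repeated. Different
monomials give expressions (\ref{top}) which involve disjoint sets of basis vectors. Looking at the
largest $p$ in a linear relation, we conclude that the vectors (\ref{pbw}) with $p\leq m$ are
independent. Since $p\leq L$, this proves the equality in (\ref{stable}).

All vectors of $\HH_m$ are graded-symmetric. If there are no gaps, at each level the vectors
(\ref{pbw}) with $p\leq m$ are as many as the dimension of the graded-symmetric power. Finally,
contracting the last factor with $\langle0|$ intertwines the $\Delta(A_x)$ and maps $\HH_{m+1}$ onto
$\HH_m$. This gives $d_m(L)\leq d_{m+1}(L)$. \hfill$\square$

\lab{Comment}: $\ZZ(q)$ is the $m\to\infty$ limit of the $m$-particle partition function, with the
vacuum energy subtracted.

\section{The partition functions of the $\N=1,2,4,8$ transmutations}

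In this Section we determine the gaps of every entry of (\ref{classes}). We use five properties of the
moves (\ref{move}).

\lab{(a)} A letter used for the first time is joined to an earlier one. The letters of a sequence of
moves therefore span a connected subgraph. An isolated vertex $x$ gives only the root $(1,\{x\})$ and,
if it is fermionic, the root $(2,\emptyset)$.

\lab{(b)} If $(L,S)$ is a root and $\kappa(S,y)=1$ for a bosonic $y$, the move $y$ can be repeated, so
that all $(L+2k,S)$ are roots. We call a vertex $x$ {\it recurrent} if it has a bosonic neighbor. In
that case $\{x\}$ is a root at all odd levels. Each edge $\{x,y\}$ is then a root at all even levels,
and so is $\emptyset$ if $x$ is fermionic.

\lab{(c)} Let $x-z-y$ be an induced path, meaning that $x,y$ are distinct neighbors of $z$ which are
not joined. Starting from $\{z\}$, the moves $x$ and then $y$ are allowed. If $z$ is fermionic they
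can be followed by the move $z$. Hence, for recurrent $z$, the set $\{x,z,y\}$ is a root at all odd
levels $L\geq3$. If $z$ is also fermionic, $\{x,y\}$ is a root at all even levels $L\geq4$.

\lab{(d)} A nonzero $g\in E$ is filled at level $2$ exactly when it is the grading of an edge. Since
$\langle x,x+g\rangle=\delta(x)+\langle g,x\rangle$ and $O$ spans $G$, this fails exactly when
$\langle g,\cdot\,\rangle=\delta+\pi$. The state $(2,0)$ is filled exactly when some vertex is
fermionic.

\lab{(e)} Let $\ell(S)$ and $\bar\ell(S)$ be the numbers of joined and of unjoined pairs in $S$. A root
at an even level $L$ satisfies
\begin{equation}\label{parity}
\ell(S)\ \textrm{is odd in the $B$ cases},\qquad \bar\ell(S)+L/2\ \textrm{is odd in the $F$ cases}.
\end{equation}
Indeed, the sum of the $L-1$ conditions (\ref{move}) reads $\sum_{j<k}\kappa(x_j,x_k)=1$ mod $2$.
Pairs of different letters contribute $\ell(S)$. A fermionic letter used $t$ times contributes
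$\binom t2=\lfloor t/2\rfloor$ mod $2$, and in the $F$ cases these terms add up to $(L-|S|)/2$. Finally
$\ell(S)+\bar\ell(S)=|S|/2$ mod $2$, because $|S|$ is even.

\subsection{The bosonic transmutations}

\lab{Cases $B_0'$ and $B_2$.} In a complete graph of at least two bosonic vertices, the allowed moves
are $\{x\}\to\{x,y\}$ and $\{x,y\}\to\{x\},\{y\}$. The roots are all the vertices at odd levels and all
the edges at even levels.

The graph of $B_0'$ is complete. For $\N\geq2$ its gaps are thus $(2k,0)$, $k\geq1$. The graph of $B_2$
is the disjoint union of two complete graphs, which are the cosets of $R$ in $O$. For $\N=4,8$ the odd
levels are full and the filled gradings at each even level form $R\setminus\{0\}$. This leaves $\N/2+1$
gaps at each even level. For $B_0'$ at $\N=1$ and $B_2$ at $\N=2$ all vertices are isolated.

\lab{Case $B_2'$.} The vertex $e_n$ is joined to all the others. By {\it (b)} all states with $g\neq0$
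are filled. The set $S_0=e_n+{\rm span}(e_1,e_2)$ is a star, with three leaves which are not joined to
each other, and $[S_0]=0$. Adding the leaves to the center shows that $(4,S_0)$ is a root. By {\it (b)}
it recurs at all higher even levels. The only gap is $(2,0)$.

\lab{Case $B_4$.} Here $v=e_2$. Each vertex has three neighbors. By {\it (b)} and {\it (d)}, all states
with $g\neq0,v$ are filled. The star $S_0=e_1+U$, with $U={\rm span}(e_3,e_4)$, fills $(2k,0)$ for
$k\geq2$ as before. We claim that
\begin{equation}\label{even}
[S]=v\quad\Rightarrow\quad \ell(S)\textrm{ is even}.
\end{equation}
The vertices form four pairs $\{x,x+v\}$ labeled by $U$. The pairs which meet $S$ in one vertex form a
subset of $U$ of even size and zero sum. This subset is either empty or the whole of $U$.

In the first case $S$ is a union of pairs. There is no edge inside a pair and there are two edges
between any two pairs, so that $\ell(S)$ is even. In the second case $S$ is obtained from $S_0$ by an
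odd number of replacements $x\to x+v$. Each of them reverses three adjacencies, and $\ell(S_0)=3$. This
proves (\ref{even}). By (\ref{parity}) the gaps are $(2,0)$ and $(2k,v)$, $k\geq1$.

\subsection{The mixed transmutations}

\lab{Case $M_r'$.} The bosonic vertex $e_n$ is joined to all the others. For $\N=4,8$ there is a second
bosonic vertex, so that all vertices are recurrent. By {\it (b)} there are no gaps.

For $\N=2$ the graph is an edge with a bosonic end $b$ and a fermionic end $f$. The only moves are
$\{b\}\to\{b,f\}$, $\{f\}\to\emptyset,\{b,f\}$ and $\{b,f\}\to\{f\}$. The gaps are $(2k+1,b)$, $k\geq1$.

\lab{Case $M_{2,1}$.} The fermionic vertices $e_1+R$ are isolated. The bosonic vertices $e_1+e_2+R$
form a complete graph. The roots follow from {\it (a)} and from the case $B_0'$, applied to $\N/2$
vertices.

\lab{Case $M_{3,1}$ at $\N=4$.} The fermionic vertex $100$ is isolated. The other vertices form the
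path $b-f-b'$, with $b=110$, $b'=101$ bosonic and $f=111$ fermionic. The roots at level $2$ are
$\emptyset,\{b,f\},\{f,b'\}$. Those at level $3$ are $\{f\},\{b,f,b'\}$. Level $4$ has the roots of
level $2$ together with $\{b,b'\}$, from which no move is allowed. Level $5$ then repeats level $3$.
The gaps are $(2,011)$ and $(2k+1,b)$, $(2k+1,b')$ for $k\geq1$. They are all bosonic.

\lab{Case $M_{3,2}$ at $\N=4$.} The graph is the path $011-100-010-101$, whose two inner vertices are
fermionic and recurrent. By {\it (b)} and {\it (c)} all odd levels are full, and so are the even levels
$L\geq4$. By {\it (d)} the only gap is the fermionic state $(2,001)$.

\lab{Cases $M_{r,1}$ and $M_{r,2}$ at $\N=8$, for $r=3,4$.} The four bosonic vertices form an affine
plane which spans $\ker\delta$. For any vertex $x$, the function $\langle x,\cdot\,\rangle$ has an even
number of zeros on this plane. A bosonic $x$ is itself a zero, and is therefore recurrent. A fermionic
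$x$ which is not recurrent has $\langle x,\cdot\,\rangle=\pi$ on $\ker\delta$ and at $x$, hence on $G$.
Such an $x$ is isolated and lies in $v+R$. This happens only for $M_{r,1}$.

For an isolated $x$, the induced path $(x+e_2)-(x+e_2+e_3)-(x+e_3)$ has grading $x$ and a recurrent
fermionic center. By {\it (b)} and {\it (c)} all odd levels are therefore full. In both cases there is
a recurrent fermionic vertex $z$. By {\it (b)} and {\it (d)}, every $g\in E$ outside $v+w+R$ is filled
at all even levels, while the $g\in v+w+R$ are gaps at level $2$.

Take $g\in v+w+R$ and a neighbor $x$ of $z$. The vertex $x+g$ is not joined to $x$, so that
$x+g\neq z$. It is joined to $z$, since $\langle g,z\rangle=\delta(z)+\pi(z)=0$. By {\it (c)}, $g$ is
filled at all even levels $L\geq4$.

The gaps are thus the $2^{4-r}$ states $(2,g)$ with $g\in v+w+R$. They are bosonic for
$M_{3,1},M_{4,2}$ and fermionic for $M_{3,2},M_{4,1}$.

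\subsection{The fermionic transmutations}

In these cases the odd levels are fermionic and the even levels are bosonic.

\lab{Case $F_1$.} All vertices are isolated and {\it (a)} applies.

\medskip
For $F_2$ and $F_3$ the non-isolated vertices fall into the classes $e_j+R$, $j\leq r$. Two of them are
joined exactly when their classes differ. We describe $S$ by its numbers of vertices in each class, up
to the order of the classes. By the symmetry of the graph, sets with the same description are roots at
the same levels. The rule (\ref{move}) becomes the following. A vertex can be added to a class if the
other classes hold an odd number of vertices of $S$, and removed from it if they hold an even number.

\lab{Case $F_2$.} For $\N=2$ the moves stop after $(1,0)\to(0,0),(1,1)$. For $\N=4$ the complete list
of roots, level by level, is
\begin{equation}
(1,0)\ \to\ (0,0),(1,1)\ \to\ (2,1)\ \to\ (2,0)\ \to\ (1,0)\ \to\ \cdots .
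\end{equation}
The odd levels are full. There is one gap at each level $4k-2$ and there are three at each level $4k$,
for $k\geq1$.

For $\N=8$ the same cycle shows that every root recurs four levels higher. We also have the moves
$(2,1)\to(3,1)\to(3,2)\to(2,2)$, which fill $E\setminus R$ at level $4$ and $R$ at level $6$. The
states not yet filled are $(2,g)$ with $g\in R\setminus\{0\}$ and $(4k,0)$. The former are gaps by
{\it (d)}. A set with $[S]=0$ has $0$, $4$ or $8$ vertices and an even number of them in each class.
Then $\ell(S)$ and $\bar\ell(S)$ are even, and the $(4k,0)$ are gaps by (\ref{parity}).

\lab{Case $F_3$.} The vertices in $w+R$ are isolated. For $\N=4$ the moves stop after
$(1,0,0)\to(0,0,0),(1,1,0)$. Levels $1$ and $2$ are full and nothing else is filled. For $\N=8$ we have
$R=\{0,e_4\}$, and the three classes give
\begin{equation}
\begin{array}{|c|c|c|}\hline
L&\textrm{roots}&\textrm{gaps}\\ \hline
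2&(0,0,0),\ (1,1,0)&e_4\\
3&(2,1,0)&w,\ w+e_4\\
4&(2,0,0),\ (2,1,1)&0\\
5&(1,0,0),\ (1,1,1),\ (2,2,1)&\textrm{none}\\
6&(0,0,0),\ (1,1,0),\ (2,2,0)&e_4\\ \hline
\end{array}
\end{equation}
Level $7$ repeats level $3$. There is one gap at each even level and there are two at each level
$4k-1$.

\lab{Case $F_4$.} Write $j$ for the vertex $e_j$ and $j'$ for $e_j+w$. The unprimed vertices form a
complete graph, and so do the primed ones. The remaining edges are $\{j,j'\}$. For $i\neq j$ we have
the moves
\begin{equation}
\{j\}\to\{j,i\}\to\{j,i,i'\}\to\{j,i'\}\to\{j\},
\end{equation}
and likewise with primed and unprimed vertices exchanged. Hence every root recurs four levels higher.
Levels $1$ and $3$ are full, and level $2$ is full by {\it (d)}. At level $4$ all $g\neq0,w$ are filled.

The form $\langle g,h\rangle+\pi(g)\pi(h)$ is alternating, and it is nondegenerate because its matrix
squares to the identity. It is of type $B_4$, with $w$ in the role of $v$, and its edges are the
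unjoined pairs of $F_4$. By (\ref{even}), $\bar\ell(S)$ is even when $[S]=w$. By (\ref{parity}) all
$(4k,w)$ are gaps.

The sets with $[S]=0$ and $|S|\leq4$ are $\emptyset$, $\{i,i',j,j'\}$, $\{i,j,k,l'\}$ and
$\{i',j',k',l\}$, with distinct indices. At level $4$ the first two are excluded by (\ref{parity}) and
the last two by {\it (a)}. Thus $(4,0)$ is a gap. On the other hand the sequence of letters
$1,2,1',3',3,4,3',1$ is allowed. It ends at $\{2,3,4,1'\}$ and fills $(8,0)$. The gaps are therefore
$(4,0)$ and $(4k,w)$, $k\geq1$.

\subsection{Summary}

Set $\varphi_j=\prod_{k\geq1}(1-q^{jk})$. In the absence of gaps, (\ref{Z}) would give for the three
types
\begin{equation}
\Phi_B=\varphi_1^{-\N},\qquad
\Phi_M=\prod_{k\geq1}\Big(\frac{1+q^k}{1-q^k}\Big)^{\N/2},\qquad
\Phi_F=\prod_{k\geq1}\Big(\frac{1+q^{2k-1}}{1-q^{2k}}\Big)^{\N}.
\end{equation}
Removing the factors of the gaps yields the following tables. The second column gives the label used
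in \cite{nbits}. In all cases $d(0)=1$ and $d(1)=\N$. For $\N=1$ both transmutations have
$\ZZ=(1-q)^{-1}$.

{\renewcommand{\arraystretch}{1.2}
\begin{equation}\label{T2}
\begin{array}{|c|c|c|ccc|}\hline
\N=2&\textrm{label}&\ZZ(q)&d(2)&d(3)&d(4)\\ \hline
B_0'&2_1&\Phi_B\,\varphi_2&4&8&14\\
M_1'&2_{2_\alpha}&(1-q)^{-1}\varphi_1^{-1}&4&7&12\\
F_1&2_{2_\beta}&(1+q)/(1-q)&2&2&2\\
B_2,\ M_{2,1},\ F_2&2_3,\ 2_{4_\alpha},\ 2_{4_\beta}&(1-q)^{-2}&3&4&5\\ \hline
\end{array}
\end{equation}

\begin{equation}\label{T4}
\begin{array}{|c|c|c|ccc|}\hline
\N=4&\textrm{label}&\ZZ(q)&d(2)&d(3)&d(4)\\ \hline
B_0'&3_1&\Phi_B\,\varphi_2&13&36&90\\
B_2'&3_{2_\alpha}&\Phi_B\,(1-q^2)&13&36&91\\
B_2&3_{2_\beta}&\Phi_B\,\varphi_2^3&11&28&63\\ \hline
M_1',\ M_2'&3_{3_\alpha},\ 3_{4_\alpha}&\Phi_M&12&32&76\\
M_{2,1}&3_{4_\beta}&(1+q)^2(1-q^2)^{-1}\varphi_2\,\varphi_1^{-2}&10&22&44\\
M_{3,1}&3_{5_\alpha}&(1+q)(1-q)^{-1}\varphi_1^{-2}&11&26&56\\
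M_{3,2}&3_{5_\alpha}&\Phi_M/(1+q^2)&11&28&65\\ \hline
F_1&3_{3_\beta}&(1+q)^4/(1-q^2)&7&8&8\\
F_2&3_{4_\gamma}&\Phi_F\,\varphi_2\,\varphi_4^2&9&20&42\\
F_3&3_{5_\beta}&(1-q)^{-4}&10&20&35\\ \hline
\end{array}
\end{equation}

\begin{equation}\label{T8}
\begin{array}{|c|c|c|ccc|}\hline
\N=8&\textrm{label}&\ZZ(q)&d(2)&d(3)&d(4)\\ \hline
B_0'&4_1&\Phi_B\,\varphi_2&43&184&681\\
B_2'&4_{2_\alpha}&\Phi_B\,(1-q^2)&43&184&682\\
B_2&4_{2_\beta}&\Phi_B\,\varphi_2^5&39&152&511\\
B_4&4_3&\Phi_B\,(1-q^2)\,\varphi_2&42&176&638\\ \hline
M_1',M_2',M_3'&4_{4_\alpha},4_{5_\beta},4_{6_\beta}&\Phi_M&40&160&552\\
M_{2,1}&4_{5_\alpha}&(1+q)^4(1-q^2)^{-1}\varphi_2\,\varphi_1^{-4}&36&124&365\\
M_{3,1}&4_{6_\alpha}&\Phi_M\,(1-q^2)^2&38&144&473\\
M_{3,2}&4_{6_\alpha}&\Phi_M/(1+q^2)^2&38&144&475\\
M_{4,1}&4_{7_\alpha}&\Phi_M/(1+q^2)&39&152&513\\
M_{4,2}&4_{7_\alpha}&\Phi_M\,(1-q^2)&39&152&512\\ \hline
F_1&4_{4_\beta}&(1+q)^8/(1-q^2)&29&64&99\\
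F_2&4_{5_\gamma}&\Phi_F\,(1-q^2)^3\varphi_4&33&104&296\\
F_3&4_{6_\gamma}&\Phi_F\,\varphi_2\prod_{k\geq1}(1+q^{4k-1})^{-2}&35&118&349\\
F_4&4_{7_\beta}&\Phi_F\,(1-q^4)\,\varphi_4&36&128&400\\ \hline
\end{array}
\end{equation}}

The column $d(2)$ of (\ref{T2}) agrees with the two-particle degeneracies found in \cite{nbits}.

\section{Detectability of the $\N=1,2,4,8$ transmutations}

\subsection{The isospectral families}

\lab{Proposition III}: two inequivalent transmutations with the same $\N\in\{1,2,4,8\}$ have equal
$d_m(L)$ for all $m$ and $L$ if and only if they both belong to the family
\begin{equation}\label{iso}
\begin{array}{llll}
\N=1:&\{B_0',F_1\},\qquad&\N=2:&\{B_2,M_{2,1},F_2\},\\[2pt]
\N=4:&\{M_1',M_2'\},&\N=8:&\{M_1',M_2',M_3'\}.
\end{array}
\end{equation}
Otherwise they differ in $d_4(L)$ for some $L\leq4$.

\lab{Proof}. In each of the tables (\ref{T2})--(\ref{T8}), different rows have different triples
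$d(2),d(3),d(4)$. By (\ref{stable}) these are four-particle degeneracies. It remains to prove that the
families (\ref{iso}) are isospectral.

For $\N=1$ we have $1=d_1(L)\leq d_m(L)\leq d(L)=1$. For $\N=4,8$ the $M_r'$ have no gaps, and each
excited level has $\N/2$ bosonic and $\N/2$ fermionic states. Proposition II gives, independently of
$r$,
\begin{equation}\label{free}
\sum_{m,L\geq0}d_m(L)\,\zeta^mq^L=\frac1{1-\zeta}\prod_{k\geq1}
\Big(\frac{1+\zeta q^k}{1-\zeta q^k}\Big)^{\N/2}.
\end{equation}

For $\N=2$ we have $d_2(L)\leq d_m(L)\leq L+1$ when $m\geq2$. It is enough to know that $d_2(L)=L+1$.
This value is reported in \cite{transm}; we include a proof of the lower bound.

Represent $|k,g\rangle\otimes|l,h\rangle$ by $s^kt^lu_g\otimes u_h$. With the braided tensor product,
set $P_x=\gamma_x\otimes\gamma_x$. Then $\Delta(A_x)=(\gamma_x\otimes1)(s+tP_x)$. The two $P_x$
commute, $P_x^2=(-1)^{\delta(x)}$, and $P_x$ commutes with $\gamma_y\otimes1$ up to the sign
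$(-1)^{\kappa(x,y)}$. A word therefore acts as
\begin{equation}\label{poly}
\prod_{k=1}^L\Big(s+(-1)^{\sum_{j<k}\kappa(x_j,x_k)}\,tP_{x_k}\Big),
\end{equation}
followed by an invertible matrix which depends, up to a sign, only on the grading of the word. From
the vacuum the $P_x$ generate the four vectors $u_g\otimes u_g$. Hence the vacuum has a nonzero
component in each of their four joint eigenspaces. It suffices to find $L+1$ words whose polynomials
(\ref{poly}) are independent on one eigenspace.

For $B_2$ all signs are positive, and the eigenvalues $(1,-1)$ give all the $(s+t)^j(s-t)^{L-j}$. For
$F_2$ the $k$-th sign is $(-1)^{k-1}$ for either letter, and the eigenvalues $(i,-i)$ give all the
$(s+it)^j(s-it)^{L-j}$. For $M_{2,1}$ take the eigenvalue $1$ for the bosonic letter and $i$ for the
fermionic one. A word with $j$ bosonic letters then vanishes to order exactly $j$ at $s=-t$. In each
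case the values $j=0,\ldots,L$ give independent polynomials. \hfill$\square$

\lab{Comment}: the numbers of distinct spectra are $1,4,10,14$. The last two coincide with the numbers
of cases in \cite{nbits}, but the groupings are different, as the second columns of (\ref{T4}) and
(\ref{T8}) show.

\subsection{The required number of particles}

\lab{Proposition IV}: {\it i}) for $\N=2,4,8$, every transmutation of rank $r\geq2$ other than
$M_2',M_3'$ is separated from all ordinary statistics by its two-particle spectrum;
{\it ii}) at $\N=8$, $M_{4,1}$ and $M_{4,2}$ have the same $d_m(L)$ for all $L$ when $m\leq3$.

\lab{Proof}. The ordinary statistics are $B_0',M_1',F_1$. The column $d(2)=d_2(2)$ of the tables proves
{\it i}), except for the comparison of $B_2'$ with $B_0'$. By (\ref{bos}), level $4$ of $\HH_2$ is the
whole symmetric square in the case $B_2'$. In the case $B_0'$ consider the linear functional
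\begin{equation}
|k,g\rangle\otimes|l,h\rangle\ \mapsto\ (-1)^k\delta_{gh}.
\end{equation}
It vanishes on the image of each $\Delta(A_x)$, because $\gamma_x$ is symmetric. It does not vanish on
the symmetric vector $|2,0\rangle\otimes|2,0\rangle$. Hence $d_2(4)$ is strictly smaller for $B_0'$.

Statement {\it ii}) follows from (\ref{bos}) and (\ref{fer}), which for $\N=8$ agree up to and
including the order $\zeta^3$. \hfill$\square$

\subsection{An exchange observable}

Let $V_1$ be the first excited level of $V$. Let $Y$ exchange the two factors of $V_1\otimes V_1$,
without signs, and vanish on its orthogonal complement in $V\otimes V$. Let $\Pi$ be the orthogonal
projector on $\HH_2$. The operator $\Pi Y\Pi$ is hermitian and zero-graded, so that it is an admissible
observable in the sense of \cite{top1,nbits}.

Write $|x\rangle=A_x|0\rangle$. The projection of $\HH_2$ on $V_1\otimes V_1$ is spanned by the vectors
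\begin{equation}
|x\rangle\otimes|y\rangle+(-1)^{\langle x,y\rangle}|y\rangle\otimes|x\rangle ,
\end{equation}
on which $Y=(-1)^{\langle x,y\rangle}$. By Sylvester's law of inertia, $\Pi Y\Pi$ has $n_+$ positive
and $n_-$ negative eigenvalues, where
\begin{equation}
n_+=\ell(O)+\#\{\textrm{bosonic vertices}\},\qquad n_-=\bar\ell(O).
\end{equation}
For $\N=1$ we get $n_+=1$ for $B_0'$ and $n_+=0$ for $F_1$. For $\N=2$ the pairs $(n_+,n_-)$ of
$B_2,M_{2,1},F_2$ are $(2,1),(1,1),(1,0)$.

For $M_r'$ the set $O$ covers $G/R$ uniformly. A fraction $\frac12(1-2^{-r})$ of the $\N^2$ ordered
pairs then has $\langle x,y\rangle=1$, and $\N/2$ of these are diagonal. Therefore
\begin{equation}
n_-=\tfrac14\,\N\,(\N-1-2^{-r}\N).
\end{equation}
The values are $1,2$ for $\N=4$ and $6,10,12$ for $\N=8$. In these cases $Y$ preserves $\HH_2$ and no
projection is needed. All the families (\ref{iso}) are thus resolved.

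\section{Conclusions}

For $\N=1,2,4,8$ there are $2,6,11,16$ statistical transmutations, and they are all physically
distinct. The energy degeneracies of four particles identify each of them, apart from the families
(\ref{iso}), for which the exchange observable is used. This answers the detectability question raised
in \cite{nbits}.

The answer also marks a limit of spectral tests. At $\N=2$ every parastatistics differs in its
spectrum from the ordinary statistics. This is no longer true at $\N=4,8$. By (\ref{free}), the
paraparticles of $M_2'$ and $M_3'$ have exactly the spectrum of ordinary bosons and fermions, for any
number of particles.

Two points are not settled here. For $L>m$ we have obtained closed formulas for the families
(\ref{iso}) and for the five transmutations of Appendix {\bf B}; for the others we have only the bounds
of Proposition II. For $\N\neq1,2,4,8$, formulas (\ref{burn}) and (\ref{Z}) hold, but we have not
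listed the isospectral families.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A: the $\N=3,5,6,7$ statistical transmutations}

If $\sigma$ permutes a basis of $G$, then $\nu(\sigma)$ is its number of orbits on the unordered pairs
of basis vectors, repetitions included. For $\N=3$ the set $O$ is a basis and $\Gamma=S_3$, so that
\begin{equation}
s_3=\tfrac16\,(2^6+3\cdot2^4+2\cdot2^2)=20 .
\end{equation}

For $\N=5,6,7$ we have $n=4$. The set $O$ is the affine space $\pi^{-1}(1)$ with $3,2,1$ points
removed. The affine group $AGL(3,2)$ has order $1344$, is $3$-transitive and consists of even
permutations. The grading is therefore unique, and $\Gamma$ is the stabilizer of the removed set. We
need the values
\begin{equation}
\begin{array}{|l|c|}\hline
\sigma&\nu(\sigma)\\ \hline
\textrm{identity}&10\\
\textrm{order $2$, with $\sigma-1$ of rank $1$}&7\\
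\textrm{order $2$, with $\sigma-1$ of rank $2$}&6\\
\textrm{order $3$}&4\\
\textrm{order $4$, with Jordan blocks $3+1$}&4\\
\textrm{order $6$}&3\\
\textrm{order $7$}&1\\ \hline
\end{array}
\end{equation}
The first four types are conjugate in $GL(4,2)$ to permutation matrices. In the fifth, the block of
size $3$ contributes $2$, the trivial block $1$ and the cross terms $1$. An element of order $6$ is the
sum of a plane with an action of order $3$, which contributes $1$, and a Jordan block of size $2$,
which contributes $2$. An element of order $7$ has eigenvalues $1,\rho,\rho^2,\rho^4$ with $\rho$ of
order $7$, and only the first pairs with itself to give an invariant form.

If $\sigma$ fixes a point of the affine space, it is the sum of its restriction to $E$ and of a trivial
block. An involution with a fixed point thus has rank $1$ and four fixed points. An element of order
$4$ with a fixed point has blocks $3+1$. An involution without fixed points has rank $1$ exactly when
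it is a translation.

For $\N=7$ we have $\Gamma=GL(3,2)$, which fixes the removed point. It has $21,56,42,48$ elements of
orders $2,3,4,7$. For $\N=5$ we have $\Gamma=S_4$, which fixes the fourth point of the plane through
the removed ones. It has $9,8,6$ elements of orders $2,3,4$.

For $\N=6$ we have $\Gamma=\Zt\wr S_3$, acting on the three pairs parallel to the removed pair. Of its
$19$ involutions, $12$ fix a point of $O$, one is a translation and $6$ have rank $2$. Each of its $12$
elements of order $4$ has a fixed point: either it fixes a point of $O$, or it has cycle type $(4,2)$
on $O$ and, being even, fixes the removed points. There are also $8$ elements of order $3$ and $8$ of
order $6$. Formula (\ref{burn}) gives
\begin{align}
s_5&=\tfrac1{24}\,(2^{10}+9\cdot2^7+14\cdot2^4)=100,\nonumber\\
s_6&=\tfrac1{48}\,(2^{10}+13\cdot2^7+6\cdot2^6+20\cdot2^4+8\cdot2^3)=72,\\
s_7&=\tfrac1{168}\,(2^{10}+21\cdot2^7+98\cdot2^4+48\cdot2)=32.\nonumber
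\end{align}

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\section*{Appendix B: the transmutations with a single gap}

Five transmutations have a single gap, of the form $(2,g)$. The gap is bosonic for $B_2'$ at $\N=4,8$
and for $M_{4,2}$. It is fermionic for $M_{3,2}$ at $\N=4$ and for $M_{4,1}$. We set
\begin{equation}
\Xi=\sum_{m,L\geq0}d_m(L)\zeta^mq^L,\qquad
\Xi_0=\prod_{\substack{(L,h)\in\Lambda\\ \delta(h)=0}}\frac1{1-\zeta q^L}
\prod_{\substack{(L,h)\in\Lambda\\ \delta(h)=1}}(1+\zeta q^L),
\end{equation}
together with $\tau=\zeta q$ and $p=\N/2$. We prove that
\begin{align}
\Xi&=\Xi_0\,(1-\tau^2)&&\textrm{for a bosonic gap},\label{bos}\\
\Xi&=\frac{\Xi_0}{1+\tau^2}\left[1-\frac{(1-\zeta)\,\zeta q^2\,\tau^p}{1+\zeta q^2}
\Big(\frac{1-\tau}{1+\tau}\Big)^p\right]&&\textrm{for a fermionic gap}.\label{fer}
\end{align}

Consider the free algebra on the letters $x\in O$, with the braided coproduct for which the letters are
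primitive. Its graded dual is a graded-commutative algebra. For $\mu\in\Lambda$ let $\psi_\mu(W)$ be the
coefficient of $|\mu\rangle$ in $W|0\rangle$. The element $\psi_{(0,0)}$ is the unit. Up to a sign which
does not depend on $W$, the coefficient of $|\mu_1\rangle\otimes\cdots\otimes|\mu_m\rangle$ in the
$m$-particle state created by $W$ is $(\psi_{\mu_1}\cdots\psi_{\mu_m})(W)$. Since row rank equals column
rank, $d_m(L)$ is the dimension of the span of the level $L$ products of at most $m$ of the $\psi_\mu$.

By (\ref{top}), the pairing between the ordered monomials in the filled $\psi_\mu$ and those in the
$X_\mu$ is triangular, with nonzero diagonal. There are $d(L)=d_L(L)$ such monomials at level $L$. The
filled $\psi_\mu$ therefore generate a free graded-commutative algebra which contains all the
$\psi_\mu$.

Let $\Theta$ be the subalgebra generated by the $\theta_x=\psi_{(1,x)}$, and let $\eta(\tau)$ be its
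Hilbert series. The element $\omega=\psi_{(2,g)}$ is a linear combination of the monomials
$\theta_x\theta_{x+g}$. All its coefficients are nonzero, as one sees by evaluating it on the words
$A_xA_{x+g}$.

At level $L$, the products of at most $L-j$ factors among $\omega$ and the $\theta_x$ span
$\omega^j\Theta$. Let $\eta_j$ be the Hilbert series of $\omega^j\Theta/\omega^{j+1}\Theta$. Then
$(1-\zeta)\Xi$ is the product of
\begin{equation}\label{sum}
\sum_{j\geq0}\zeta^{-j}\eta_j(\tau)
\end{equation}
and of the factors of $\Xi_0$ which belong to the filled states with $L\geq2$.

\lab{Bosonic gap.} The bosonic $\theta_x$ generate a skew polynomial ring without zero divisors, over
which $\Theta$ is free. The part of $\omega$ without fermionic variables is nonzero. Looking at the
terms with the fewest fermionic variables, we see that $\omega$ is not a zero divisor. Thus
$\eta_j=\tau^{2j}(1-\tau^2)\eta$, and (\ref{sum}) equals $\eta\,(1-\tau^2)/(1-\zeta q^2)$. This is
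(\ref{bos}).

\lab{Fermionic gap.} After a rescaling, $\omega=\sum_{k=1}^pb_kf_k$, where the $b_k$ and $f_k$ are the
bosonic and fermionic $\theta_x$. We have $\omega^2=0$ and $\eta=(1+\tau)^p/(1-\tau)^p$. Assign the
parity $\langle g,h\rangle$ to the elements of grading $h$. Multiplication by $\omega$ then makes
$\Theta$ the tensor product of $p$ complexes, with differentials $b_k^j\mapsto\pm b_k^{j+1}f_k$ and
$b_k^jf_k\mapsto0$. The cohomology of the $k$-th complex is spanned by $f_k$. By the K\"unneth formula,
that of $\Theta$ is spanned by $f_1\cdots f_p$.

The image of $\omega$ has Hilbert series $\eta_1$, and its kernel has Hilbert series $\eta_1+\tau^p$.
Hence $\eta=\eta_1+\tau^p+\tau^{-2}\eta_1$, that is
\begin{equation}
\eta_1=\frac{\tau^2(\eta-\tau^p)}{1+\tau^2},\qquad \eta_0=\eta-\eta_1,\qquad \eta_j=0\quad(j\geq2).
\end{equation}
The sum (\ref{sum}) equals $[\,\eta\,(1+\zeta q^2)-(1-\zeta)\zeta q^2\tau^p\,]/(1+\tau^2)$. This is
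(\ref{fer}).

\end{document}
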